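\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Ex}[equation]{Example}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\UX}{\underline{X}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Closures of Polynomial Ideals and Spectral Synthesis\\ of Algebraic Sets Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
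\maketitle

\begin{abstract}
Pink determined the radical of the closure of a complex polynomial ideal for the $\ell_1$-norm on the coefficients, and asked whether the closure itself can be described algebraically. We show that it cannot. In a fixed number of variables, membership in the closure is undecidable, in fact $\Pi^0_2$-complete. The loci on which it holds in algebraic families are precisely the $G_\delta$-sets. The same construction shows that no algorithm decides whether a real algebraic set is a set of spectral synthesis, or whether all bounded solutions of one linear partial differential equation with constant coefficients satisfy another.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Intro}

{\bf Background:}
Define the norm of a polynomial in $\BC[\UX]=\BC[X_1,\ldots,X_n]$ as the sum of the absolute values of its coefficients, and let $\overline I$ denote the closure of an ideal $I$ within $\BC[\UX]$. Pink \cite[Thm.\;1.7]{Pink} proved that the radical of $\overline I$ consists of the polynomials vanishing at all zeros of $I$ in the closed unit polydisc $\BB^n$. By Tarski's theorem, membership in this radical is therefore a semialgebraic condition on the coefficients, and it is decidable when these are integers.

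Pink went on to ask for a purely algebraic description of $\overline I$ itself. For $n\le2$, and for ideals with finitely many zeros in $\BB^n$, he obtained the formula
\begin{equation}\label{PinkFormula}
\overline I\ =\ \bigcap_{z\in\BB^n}\ \bigcap_{r\ge1}\ \bigl(I+\mathfrak m_z^r+(X_j-z_j)_{|z_j|=1}\bigr),
\end{equation}
where $\mathfrak m_z$ is the maximal ideal at $z$ \cite[Thms.\;1.8, 1.10]{Pink}. He suggested, with reservations, that it might always hold.

By the Hahn--Banach theorem, $h$ lies in $\overline I$ if and only if every bounded solution on $\BN^n$ of the difference equations given by $I$ also solves the one given by $h$. The question thus belongs to the theory of \emph{spectral synthesis}. A closed set $Z\subset\BR^k$ is a \emph{set of synthesis} if there is only one closed ideal of $L^1(\BR^k)$ whose Fourier transforms have $Z$ as their common zero set. Real algebraic sets
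$$Z(f)\ :=\ \{\xi\in\BR^k\mid f(\xi)=0\}$$
have been the basic test case from the start. Schwartz \cite{Schwartz} showed that the sphere in $\BR^3$ is not a set of synthesis, and Herz \cite{Herz} showed that the circle is one. Varopoulos \cite{Varopoulos}, Domar \cite{Domar} and M\"uller \cite{Muller} studied spheres and hypersurfaces under curvature hypotheses, and Kirsch--M\"uller \cite{KM} studied orbits of Lie groups. Among arbitrary closed subsets of the circle, the sets of synthesis form a non-Borel class, by a theorem of Kechris and Solovay (see \cite[Ch.\;X]{KL}). That leaves room for a geometric criterion in the algebraic case.

For smooth or tempered solutions of equations with constant coefficients, the analogue of $\overline I$ does have an algebraic description (Shankar \cite{Shankar}). For periodic solutions it involves integral points on varieties (Napp--van der Put--Shankar \cite{NPS}), but there the integers are already present as the set of allowed frequencies. For differential equations with variable coefficients, undecidability results go back to Adler \cite{Adler} and Denef--Lipshitz \cite{DL}.

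\medskip
{\bf Results of this article:}
A decision problem is of class $\Pi^0_2$ if it has the form ``for every integer $t$ there exists an integer $s$ such that a decidable condition holds''. It is \emph{$\Pi^0_2$-hard} if every problem of this class reduces to it by a computable map, and \emph{$\Pi^0_2$-complete} if it has both properties. For a $\Pi^0_2$-hard problem, neither the positive nor the negative instances can be listed by an algorithm.

\begin{Thm}\label{ThmA}
For every sufficiently large $n$, the problem of deciding for given $h,f_1,\ldots,f_r\in\BZ[X_1,\ldots,X_n]$ whether $h\in\overline{(f_1,\ldots,f_r)}$ is $\Pi^0_2$-complete.
\end{Thm}

One might still hope for a description which is algebraic without being effective. The next theorem rules this out. A \emph{$G_\delta$-set} in $\BR^m$ is a set of the form
\begin{equation}\label{Gdelta}
G\ =\ \bigcap_{t\ge1}\ \bigcup_{(t,B)\in\CW}B,
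\end{equation}
where $\CW$ is a set of pairs consisting of a positive integer and an open box with rational corners. We call $G$ \emph{effective} if $\CW$ can be chosen recursively enumerable. For a polynomial $f$ involving parameters $a_1,\ldots,a_m$, we let $f_a$ denote its specialization at $a\in\BR^m$.

\begin{Thm}\label{ThmB}
A subset of $\BR^m$ has the form
$$\bigl\{a\in\BR^m\bigm| h_a\in\overline{(f_{1,a},\ldots,f_{r,a})}\bigr\}$$
for some $n$ and some $h,f_j\in\BC[a_1,\ldots,a_m,X_1,\ldots,X_n]$ if and only if it is a $G_\delta$-set. The polynomials can be chosen with integer coefficients if and only if it is an effective $G_\delta$-set. In both cases $n$ can be bounded in terms of $m$.
\end{Thm}

For instance, the set of Liouville numbers occurs. It follows that neither (\ref{PinkFormula}) nor any other countable conjunction or disjunction of semialgebraic conditions describes the closure in general (Example \ref{ExLiouville}).

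Spectral synthesis behaves in the same way. Write $D:=-i(\partial_1,\ldots,\partial_k)$.

\begin{Thm}\label{ThmC}
There exists $k$ for which the following problems are $\Pi^0_2$-hard:
\begin{enumerate}
\item[(a)] Given $f\in\BZ[\xi_1,\ldots,\xi_k]$, is $Z(f)$ a set of synthesis?
\item[(b)] Given $f,g\in\BZ[\xi_1,\ldots,\xi_k]$, does every $u\in L^\infty(\BR^k)$ with $f(D)u=0$ satisfy $g(D)u=0$?
\end{enumerate}
Moreover, every $G_\delta$-set in $\BR^m$ equals $\{a\mid Z(f_a)\text{ is a set of synthesis}\}$ for some real polynomial $f$, in a number of variables bounded in terms of $m$.
\end{Thm}

All three theorems come from one construction. For real polynomials $P,Q$ in $K$ variables we write $P\preceq Q$ if there is a constant $c$ with $|P|\le c\,|Q|$ on $\BZ^K$.

\begin{Thm}\label{Main}
Fix $K,N\ge1$. There are integers $k,n,r$ and polynomials $f,g\in\BR[\xi_1,\ldots,\xi_k]$ and $h,f_1,\ldots,f_r\in\BR[X_1,\ldots,X_n]$, whose coefficients are fixed integer polynomials in the coefficients of two polynomials $P,Q\in\BR[y_1,\ldots,y_K]$ of degree $\le N$, such that for all such $P,Q$ the following are equivalent:
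\begin{enumerate}
\item[(a)] $P\not\preceq Q$.
\item[(b)] $Z(f)$ is a set of synthesis.
\item[(c)] Every $u\in L^\infty(\BR^k)$ with $f(D)u=0$ satisfies $g(D)u=0$.
\item[(d)] $h\in\overline{(f_1,\ldots,f_r)}$.
\end{enumerate}
\end{Thm}

The numbers of variables that we obtain are very large. We do not know the smallest dimensions in which these phenomena occur.

\medskip
{\bf Methods:}
Section \ref{Prelim} collects some standard facts. In Section \ref{FunEq} we express the condition $P\preceq Q$ as the solvability, in H\"older continuous functions, of finitely many equations $F(Az)-F(Bz)=\ell(z)$ with linear $A,B,\ell$. The integers appear as an orbit of a group of shears.

In Section \ref{Two} we turn these equations into a question on distributions supported on two linear subspaces, whose Fourier transforms are bounded by a certain weight. In Section \ref{Synth} we remove the weight by bending the subspaces along a Veronese variety. That curvature produces weights is familiar from radial functions (Reiter \cite{Reiter}, Varopoulos \cite{Varopoulos}). We also use the averaging over affine symmetries from Herz \cite{Herz} and Kirsch--M\"uller \cite{KM}, and a truncation device from optimal transport (compare Schachermayer--Teichmann \cite{ST}).

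Section \ref{Ideals} passes from bounded solutions of differential equations to polynomial ideals. Its last step rests on the growth of the powers of a M\"obius transformation, which also appears in \cite[Ex.\;8.2]{Pink}. Section \ref{Proofs} combines all this with the solution of Hilbert's tenth problem, and Section \ref{Examples} contains examples.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries from Fourier analysis}\label{Prelim}

All our finite dimensional real vector spaces come with coordinates, carry the Euclidean norm, and are identified with their duals. We abbreviate $\langle v\rangle:=1+|v|$. The letter $C$ denotes a constant which may change from line to line.

We use the Fourier transform $\hat T(x)=T(e^{ix\cdot\xi})$, so that $\widehat{fT}=f(D)\hat T$ for any polynomial $f$. A \emph{pseudomeasure} is a tempered distribution $T$ with $\hat T\in L^\infty$, and we set $\|T\|:=\|\hat T\|_\infty$. By duality (see Rudin \cite[\S7.8]{Rudin}), a closed set $Z$ is a set of synthesis if and only if
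\begin{equation}\label{SynDef}
\textstyle\int\varphi\,\hat T\ =\ 0
\end{equation}
for all pseudomeasures $T$ supported in $Z$ and all $\varphi\in L^1$ with $\hat\varphi|Z=0$. It suffices to check this for $T$ of compact support. Indeed, multiplying $T$ by dilates of a cutoff function convolves $\hat T$ with an approximate identity.

\begin{Prop}\label{SynPDE}
If $Z(f)$ is a set of synthesis and the polynomial $g$ vanishes on it, then every $u\in L^\infty$ with $f(D)u=0$ satisfies $g(D)u=0$.
\end{Prop}

\begin{Proof}
Write $u=\hat T$. Then $fT=0$, so $T$ is supported in $Z(f)$. The product of $g$ with any test function has the form $\hat\varphi$ as in (\ref{SynDef}), and is therefore annihilated by $T$. Thus $gT=0$.
\end{Proof}

\begin{Prop}\label{Mult}
Let $T$ be a pseudomeasure with compact support.
\begin{enumerate}
\item[(a)] The product of $T$ with any smooth function is a pseudomeasure.
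\item[(b)] For any real affine function $\ell$ and any $\kappa\in C_c^\infty(\BR)$ we have $\|e^{i\ell}T\|=\|T\|$ and $\|\kappa(\ell)T\|\le C_\kappa\|T\|$, where $C_\kappa$ depends only on $\kappa$.
\end{enumerate}
\end{Prop}

\begin{Proof}
In (a) we may assume that the function has compact support, and then $\hat T$ is convolved with a Schwartz function. Multiplication by $e^{i\ell}$ translates $\hat T$, up to a factor of modulus one. The last assertion follows on writing $\kappa(\ell)=\frac1{2\pi}\int\hat\kappa(s)e^{-is\ell}\,ds$.
\end{Proof}

The next estimate is Stein--Wainger \cite[Prop.\;2.1]{SW}, after rescaling the support of $\rho$.

\begin{Thm}\label{VdC}
For any $\rho\in C_c^\infty(\BR^k)$ and $d\ge1$ there is a constant $C$ such that
$$\Bigl|\int\rho(\theta)\,e^{iq(\theta)}\,d\theta\Bigr|\ \le\ C\Bigl(1+\sum_{1\le|\alpha|\le d}|q_\alpha|\Bigr)^{-1/d}$$
for all real polynomials $q=\sum_\alpha q_\alpha\theta^\alpha$ of degree $\le d$.
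\end{Thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional equations}\label{FunEq}

In Sections \ref{FunEq} through \ref{Synth} we fix $P,Q\in\BR[y_1,\ldots,y_K]$ of degree $\le N$. Constants in estimates may depend on them.

Let $Y:=\BR^{K+1}$ with coordinates $y_0,\ldots,y_K$ and standard basis $e_0,\ldots,e_K$. Let $P^*,Q^*$ be the homogenizations of $P,Q$ of degree $N$. Choose linear maps $\alpha\colon Y^{\otimes N}\to\BR^2$ and $\beta\colon Y^{\otimes N}\to Y$ with
$$\alpha(y^{\otimes N})=\bigl(P^*(y),Q^*(y)\bigr),\qquad \beta(y^{\otimes N})=y_0^{N-1}y.$$
We do this by selecting one tensor coordinate for each monomial of degree $N$. Thus $\beta$ is an integer matrix, and the non-zero entries of $\alpha$ are coefficients of $P$ and $Q$.

For $1\le j\le K$ let $R_j$ be the rotation of the $(y_0,y_j)$-plane with cosine $\frac35$ and sine $\frac45$. It has infinite order, because $\frac{3+4i}5$ is not an algebraic integer. The closed group generated by the $R_j$ therefore contains all rotations of these planes, and so acts transitively on the unit sphere of $Y$.

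Consider the following equations for functions $S\colon\BR^2\times Y^{\otimes N}\times Y\to\BR$ and $H\colon\BR^2\to\BR$, which are to hold for all values of the variables and all $1\le j\le K$:
\begin{align}
S(b,R_j^{\otimes N}x,y)&=S(b,x,y),\label{E1}\\
S(b,x,y+y_0e_j)&=S(b,x,y),\label{E2}\\
S(b,\lambda e_0^{\otimes N},\mu e_0)&=0,\label{E3}\\
S(\alpha x,x,\beta x)&=H(\alpha x),\label{E4}\\
H(s,0)&=s.\label{E5}
\end{align}
Let $U$ be the direct sum of the domains of $S$ and $H$. We regard $S$ and $H$ as the restrictions to the two summands of a single function $F\colon U\to\BR$ with $F(0)=0$. The equations then take the form
\begin{equation}\label{System}
F(0)=0,\qquad F(A_jz)-F(B_jz)=\ell_j(z)\quad\text{for all $z\in L_j$ and $1\le j\le J$},
\end{equation}
with linear maps $A_j,B_j\colon L_j\to U$ and $\ell_j\colon L_j\to\BR$. The spaces depend only on $K$ and $N$. The matrix entries are rational constants or coefficients of $P$ and $Q$.

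We call a function $F$ \emph{homogeneous} if $F(\lambda u)=\lambda F(u)$ for all $\lambda\in\BR$.

\begin{Prop}\label{FE1}
If (\ref{System}) has a solution satisfying
\begin{equation}\label{Holder}
|F(u)-F(u')|\ \le\ C\,(|u|+|u'|)^{1-\varepsilon}\,|u-u'|^{\varepsilon}
\end{equation}
for some $0<\varepsilon<1$ and all $u,u'\in U$, then $P\preceq Q$.
\end{Prop}

\begin{Proof}
Take $\nu\in\BZ^K$ and set $y:=(1,\nu)$ and $x:=y^{\otimes N}$. Then $\beta x=y$ and $b:=\alpha x=(P(\nu),Q(\nu))$. Using in turn (\ref{E4}), (\ref{E2}), (\ref{E1}) together with continuity, and (\ref{E3}), we get
$$H(b)=S(b,x,y)=S(b,x,e_0)=S\bigl(b,|y|^Ne_0^{\otimes N},e_0\bigr)=0.$$
On the other hand $H(P(\nu),0)=P(\nu)$ by (\ref{E5}). Thus (\ref{Holder}) yields
$$|P(\nu)|\ \le\ C\,\bigl(2|P(\nu)|+|Q(\nu)|\bigr)^{1-\varepsilon}|Q(\nu)|^{\varepsilon}.$$
If $|Q(\nu)|<|P(\nu)|$, this implies that $|P(\nu)|\le(3C)^{1/\varepsilon}|Q(\nu)|$. Hence $P\preceq Q$.
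\end{Proof}

For the converse we need a function which is invariant under the shears in (\ref{E2}). For $y=(y_0,y')\in Y$ set
$$\delta(y):=\dist(y',y_0\BZ^K)\ \text{ if }y_0\ne0,\qquad \delta(y):=0\ \text{ if }y_0=0.$$
Then $\delta(\lambda y)=|\lambda|\delta(y)$ and $\delta(y)\le\sqrt K\,|y_0|$.

\begin{Lem}\label{delta}
The function $\delta$ is H\"older continuous with exponent $\frac12$ on bounded sets.
\end{Lem}

\begin{Proof}
Let $y\ne\tilde y$ lie in the unit ball and set $\eta:=|y-\tilde y|$. By homogeneity and symmetry it suffices to show that $\delta(\tilde y)\le\delta(y)+C\eta^{1/2}$. If $|y_0|\le\eta^{1/2}$, this follows from $\delta(\tilde y)\le\sqrt K\,|\tilde y_0|$. Otherwise choose $\nu\in\BZ^K$ with $|y'-y_0\nu|=\delta(y)\le1$. Then $|\nu|\le2\eta^{-1/2}$, and hence $\delta(\tilde y)\le|\tilde y'-\tilde y_0\nu|\le\delta(y)+\eta+2\eta^{1/2}$.
\end{Proof}

\begin{Prop}\label{FE2}
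If $P\preceq Q$, then (\ref{System}) has a homogeneous solution which is H\"older continuous with exponent $\frac1{4N}$ on bounded sets.
\end{Prop}

\begin{Proof}
Suppose that $|P|\le c\,|Q|$ on $\BZ^K$, and set
$$H(s,t)\ :=\ \operatorname{sgn}(s)\cdot\max\{|s|-c|t|,0\}.$$
This function is homogeneous and Lipschitz continuous, and it satisfies (\ref{E5}). The function $y\mapsto H(\alpha(y^{\otimes N}))$ vanishes at the points $y_0\cdot(1,\nu)$ for all $\nu\in\BZ^K$. On any bounded set we therefore have
\begin{equation}\label{Hdelta}
|H(\alpha(y^{\otimes N}))|\ \le\ C\delta(y),
\end{equation}
first for $y_0\ne0$ and then for all $y$ by continuity.

Consider the closed cone $\CC:=\{\pm y^{\otimes N}\mid y\in Y\}$, and put
$$m(x,y)\ :=\ C_0\,|x|^{1-\frac1{2N}}\bigl(\dist(x,\CC)+\delta(y)\bigr)^{\frac1{2N}}.$$
We claim that for large $C_0$ we have
\begin{equation}\label{Major}
|H(\alpha x)|\ \le\ m(x,\beta x)\quad\text{for all }x\in Y^{\otimes N}.
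\end{equation}
By homogeneity we may assume that $|x|=1$. Let $x_1=\pm y^{\otimes N}$ be a nearest point of $\CC$, and let $\eta:=|x-x_1|\le1$. By (\ref{Hdelta}) we have $|H(\alpha x)|\le C(\eta+\delta(y))$. By Lemma \ref{delta} we have
$$\delta(y)^N\ \le\ C|y_0|^{N-1}\delta(y)\ =\ C\delta(\beta x_1)\ \le\ C\bigl(\delta(\beta x)+\eta^{1/2}\bigr).$$
Since $\eta$ and $\delta(\beta x)$ are bounded, these two estimates imply (\ref{Major}).

Now let $S(b,x,y)$ be the point of the interval $[-m(x,y),m(x,y)]$ nearest to $H(b)$. This function is homogeneous, and by Lemma \ref{delta} it has the required H\"older exponent. The function $m$ is invariant under the substitutions in (\ref{E1}) and (\ref{E2}), and it vanishes at $(\lambda e_0^{\otimes N},\mu e_0)$. Thus (\ref{E1}) through (\ref{E3}) hold, and (\ref{E4}) follows from (\ref{Major}). The sum of $S$ and $H$, viewed as a function on $U$, is the desired solution.
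\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two subspaces and a weight}\label{Two}

Set
$$W:=U\oplus L_1\oplus\ldots\oplus L_J\oplus\BR^2,\qquad V:=\BR\times W\times W,$$
and write elements of $V$ as $v=(t,x,y)$. Viewing $U$ and the $L_j$ as subspaces of $W$, consider the following subspaces of $V$, where $u$ runs through $U$ and $z$ through $L_j$:
\begin{equation}\label{Sub1}
\{(0,u,u)\},\qquad\{(0,z,A_jz)\},\qquad\{(-\ell_j(z),z,z)\},\qquad\{(0,B_jz,z)\}.
\end{equation}
Next choose a rational basis $(t_\nu,x_\nu)$ of $\BR\times W$ such that the components $b_\nu$ of the $x_\nu$ in the last summand $\BR^2$ are pairwise linearly independent. A generic basis has this property. Consider also the lines
\begin{equation}\label{Sub2}
\BR\cdot(t_\nu,x_\nu,0),\qquad\BR\cdot(t_\nu,0,x_\nu).
\end{equation}
Any two of the subspaces (\ref{Sub1}) and (\ref{Sub2}) meet only in $0$. Indeed, a non-zero element of one of them determines that subspace through the components of $x$ and $y$ in the summands $L_j$ and $\BR^2$.

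List these subspaces as $M_1,\ldots,M_d$, adding copies of the zero subspace so that
\begin{equation}\label{dChoice}
d\text{ is odd},\qquad d\ge4N,\qquad d>\dim V.
\end{equation}
For each $j$ choose a linear map $\pi_j\colon V\to V$ with kernel $M_j$. Each parametrization $\phi$ in (\ref{Sub1}) has a coordinate projection $\mathrm{pr}$ as a left inverse, and there we take $\mathrm{id}-\phi\circ\mathrm{pr}$. In the other cases we take a fixed rational matrix. Thus $V$ and $d$ depend only on $K$ and $N$, and the entries of the $\pi_j$ are polynomials over $\BQ$ in the coefficients of $P$ and $Q$. Define
$$w(v)\ :=\ \prod_{j=1}^d\langle\pi_jv\rangle^{1/d}.$$

Let $M$ be the union of the $M_j$. The norm $|\pi_jv|$ is comparable to $\dist(v,M_j)$. For $j\ne j'$ the sum $\dist(v,M_j)+\dist(v,M_{j'})$ is comparable to $|v|$. Therefore, up to constant factors in both directions,
\begin{equation}\label{wSize}
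w(v)\ \asymp\ \langle v\rangle^{1-1/d}\bigl(1+\dist(v,M)\bigr)^{1/d}.
\end{equation}

\begin{Prop}\label{Ridge}
We have $P\preceq Q$ if and only if there are continuous functions $F_1,F_2\colon W\to\BC$ with
$$t+F_1(x)-F_2(y)\ =\ O(w(t,x,y)).$$
\end{Prop}

\begin{Proof}
Suppose that $P\preceq Q$, and take $F$ from Proposition \ref{FE2}. Put
\begin{align*}
F_1(u,z_1,\ldots,z_J,b)&:=F(u)+\textstyle\sum_jF(A_jz_j)+G_1(b),\\
F_2(u,z_1,\ldots,z_J,b)&:=F(u)+\textstyle\sum_jF(B_jz_j)+G_2(b),
\end{align*}
where $G_1,G_2$ are the homogeneous extensions of odd smooth functions on the unit circle. By (\ref{System}), the homogeneous function $p:=t+F_1(x)-F_2(y)$ vanishes on the subspaces (\ref{Sub1}). The values of $G_1$ and $G_2$ at the points $b_\nu$ can be prescribed arbitrarily, and we choose them so that $p$ also vanishes on the lines (\ref{Sub2}). Since $d\ge4N$, H\"older continuity yields $|p(v)|\le C\dist(v,M)^{1/d}$ for $|v|=1$. By homogeneity and (\ref{wSize}) it follows that $p=O(w)$.

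Conversely, let $F_1,F_2$ be given. We may replace them by their real parts. They grow at most linearly, because $w$ does. We can therefore form the pointwise limits $F_j^*(x):=\lim_RF_j(Rx)/R$ along a non-principal ultrafilter on the positive integers. By (\ref{wSize}) they satisfy
$$|t+F_1^*(x)-F_2^*(y)|\ \le\ C\,|v|^{1-1/d}\dist(v,M)^{1/d}.$$
Taking $v=(0,u,u')$ shows that $F_1^*$ and $F_2^*$ have the same restriction $F$ to $U$, and that $F$ satisfies (\ref{Holder}). Clearly $F(0)=0$. For $z\in L_j$ the remaining subspaces in (\ref{Sub1}) give
$$F_1^*(z)=F(A_jz),\qquad F_1^*(z)-F_2^*(z)=\ell_j(z),\qquad F_2^*(z)=F(B_jz).$$
Thus $F$ solves (\ref{System}), and Proposition \ref{FE1} shows that $P\preceq Q$.
\end{Proof}

The purpose of the lines (\ref{Sub2}) is to force functions to have the above shape. Set
$$E_1:=0\times W\times0,\qquad E_2:=0\times0\times W,\qquad E:=E_1\cup E_2.$$

\begin{Prop}\label{Shape}
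Let $T$ be a distribution on $V$ with compact support in $E$, such that $p:=\hat T$ is $O(w)$. Then $p=ct+F_1(x)-F_2(y)$ with a constant $c$ and smooth functions $F_1,F_2$. If $P\not\preceq Q$, then $c=0$.
\end{Prop}

\begin{Proof}
Suppose first that $T$ is supported in $E_1$. Then $p$ is a polynomial in $(t,y)$ for each $x$. By (\ref{wSize}) it grows less than linearly on every line parallel to one of the vectors $(t_\nu,0,x_\nu)$, and so it is constant on such a line. As these vectors span $\BR\times0\times W$, the function $p$ depends only on $x$. Equivalently, $T$ is annihilated by the coordinate $t$ and by all coordinates $y_l$. The symmetric statement holds for $E_2$.

In general we have $w(v+v')\le Cw(v)\langle v'\rangle$, so the hypothesis is preserved when $T$ is multiplied by a test function. Using test functions supported off $E_2$ or off $E_1$, we find that $tT$ and all $x_jy_lT$ are supported at the origin. Thus $\partial_tp$ and $\partial_{x_j}\partial_{y_l}p$ are polynomials.

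The functions $p(Rv)/R$ for $R\ge1$ are uniformly bounded on compact sets. Hence their derivatives $(\partial_tp)(Rv)$ and $R\cdot(\partial_{x_j}\partial_{y_l}p)(Rv)$ remain bounded as distributions. For polynomials this forces $\partial_tp$ to be a constant $c$ and $\partial_{x_j}\partial_{y_l}p$ to vanish, which gives the stated form of $p$. If $c\ne0$, Proposition \ref{Ridge} applied to $p/c$ shows that $P\preceq Q$.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real algebraic sets}\label{Synth}

Let $\Theta:=V^d$ with elements $\theta=(\theta_1,\ldots,\theta_d)$. Denote the coordinates of $\theta_j$ by $\theta_{j\nu}$, and let $\theta_j^{[d]}\in V$ be the vector with the coordinates $\theta_{j\nu}^d$. Let $\CM$ be the set of all monomials of degree between $1$ and $d$ in the coordinates of a single $\theta_j$, except for the powers $\theta_{j\nu}^d$. Let $\CP$ be the real span of $1$ and $\CM$. Define
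$$\gamma(\theta):=(q(\theta))_{q\in\CM}\in\BR^{\CM},\qquad \psi(\theta):=\sum_{j=1}^d\pi_j^{\mathsf T}\theta_j^{[d]}\in V.$$
Our ambient space is $\BR^k:=\BR^\CM\times V$, with variables $\xi=(\xi',\xi'')$ and dual variables $(\zeta,v)$. Consider the embedding
$$\iota\colon\Theta\times V\to\BR^k,\quad(\theta,\sigma)\mapsto(\gamma(\theta),\psi(\theta)+\sigma).$$

We regard $\theta$ as a linear function on $\BR^k$, by means of the coordinates indexed by the monomials of degree one. For $q\in\CP$ let $[q]$ be the unique affine function of $\xi'$ with $[q]\circ\gamma=q$. Consider the polynomial functions
$$\eta_q:=[q]-q(\theta),\qquad \sigma=(\sigma_t,\sigma_x,\sigma_y):=\xi''-\psi(\theta)$$
on $\BR^k$. Then $\theta$, $\sigma$, and the $\eta_q$ for the monomials $q\in\CM$ of degree $\ge2$ form a global coordinate system, in which the image of $\iota$ is given by the equations $\eta_q=0$. Set
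\begin{equation}\label{fgDef}
f:=\sum_{q\in\CM}\eta_q^2+\sigma_t^2+|\sigma_x|^2|\sigma_y|^2,\qquad g:=\sigma_t.
\end{equation}
Thus $Z(f)=\iota(\Theta\times E)$, and $g$ vanishes on this set.

For a function $\rho(\theta)=\prod_j\rho_j(\theta_j)$ with $\rho_j\in C_c^\infty(V)$, and for $\mu\in\Theta$, put
$$\Omega_\mu(\zeta,v)\ :=\ \int_\Theta\rho(\theta)\,e^{i(\zeta\cdot\gamma(\theta)+v\cdot\psi(\theta)-\mu\cdot\theta)}\,d\theta.$$
This is a product of $d$ integrals over $V$. In the phase of the $j$-th one, the coefficients of the powers $\theta_{j\nu}^d$ form the vector $\pi_jv$. Theorem \ref{VdC} therefore gives
\begin{equation}\label{Decay}
|\Omega_\mu(\zeta,v)|\ \le\ C/w(v)\quad\text{uniformly in }\mu,\zeta,v.
\end{equation}

\begin{Prop}\label{NonSyn}
If $P\preceq Q$, there exists $u\in L^\infty(\BR^k)$ with $f(D)u=0$ and $g(D)u\ne0$.
\end{Prop}

\begin{Proof}
Take $p=t+F_1(x)-F_2(y)$ from Proposition \ref{Ridge}, and choose $\rho$ with integral $1$. Then $u(\zeta,v):=p(v)\,\Omega_0(\zeta,v)$ is bounded by (\ref{Decay}). Differentiation under the integral shows that $\Omega_0$ is annihilated by all $\eta_q(D)$, and by $\sigma_\nu(D)$ for every coordinate $\sigma_\nu$ of $\sigma$. The operators $\eta_q(D)$ and $\sigma_\nu(D)+i\partial_{v_\nu}$ involve only derivatives in $\zeta$. For any distribution $p_1$ on $V$ we therefore have
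$$\eta_q(D)(p_1\Omega_0)=0,\qquad \sigma_\nu(D)(p_1\Omega_0)=(-i\partial_{v_\nu}p_1)\,\Omega_0.$$
Since $\partial_t^2p=0$ and $\partial_{x_j}\partial_{y_l}p=0$, it follows that $f(D)u=0$. Moreover $g(D)u=-i\Omega_0$, and $\Omega_0(0,0)=1$.
\end{Proof}

For the converse we must control all pseudomeasures on $Z(f)$. In the next two lemmas, $T$ is a pseudomeasure with compact support in $\iota(\Theta\times V)$. We fix a smooth function $\chi$ supported in $[-1,1]$ with $\sum_{c\in\BZ}\chi(s-c)=1$.

\begin{Lem}\label{NoNormal}
We have $\eta_qT=0$ for all $q\in\CP$.
\end{Lem}

\begin{Proof}
We use induction on $\deg q$. The function $\eta_q$ is linear in $q$ and vanishes for $\deg q\le1$. Every monomial in $\CM$ of degree $\ge2$ is a linear combination of elements of $\CP$ of the same degree of the form $\ell^2r$, where the linear form $\ell$ and the polynomial $r$ involve the same $\theta_j$ only. In degree $<d$ this follows from $4ab=(a+b)^2-(a-b)^2$. In degree $d$ the monomial itself has this form, because $d>\dim V$. So assume that $q=\ell^2r$.

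Let $0<\varepsilon<1$. For $c\in\varepsilon\BZ$ set $q_c:=(\ell-c)^2r$ and $\chi_c:=\chi((\ell-c)/\varepsilon)$. Then $q-q_c$ has smaller degree than $q$ and lies in $\CP$. By the induction hypothesis
$$\eta_qT\ =\ \sum_{c\in\varepsilon\BZ}\chi_c\cdot\bigl([q_c]-q_c(\theta)\bigr)\,T,$$
and only $O(1/\varepsilon)$ terms are non-zero.

With $\tilde\chi(s):=s^2\chi(s)$ we have $\chi_c\,q_c(\theta)T=\varepsilon^2\tilde\chi((\ell-c)/\varepsilon)\,rT$. By Proposition \ref{Mult} this has norm $O(\varepsilon^2)$. Next, on the support of $\chi_cT$ the function $[q_c]$ agrees with $q_c(\theta)$, and so it is bounded there by $C_1\varepsilon^2$ with $C_1$ independent of $c$ and $\varepsilon$. Choose $\kappa\in C_c^\infty(\BR)$ with $\kappa(s)=s$ for $|s|\le C_1+1$. Then $[q_c]=\varepsilon^2\kappa([q_c]/\varepsilon^2)$ on a neighborhood of that support. Since $[q_c]$ is affine, Proposition \ref{Mult} shows that $[q_c]\chi_cT$ also has norm $O(\varepsilon^2)$.

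Altogether $\|\eta_qT\|=O(\varepsilon)$, and we let $\varepsilon$ tend to $0$.
\end{Proof}

Any smooth function vanishing on the image of $\iota$ is a combination of the $\eta_q$ with smooth coefficients. Lemma \ref{NoNormal} thus shows that $T=\iota_*T_0$ for a distribution $T_0$ with compact support on $\Theta\times V$.

\begin{Lem}\label{Growth}
We have $|\hat T_0(\mu,v)|\le Cw(v)$ for all $(\mu,v)\in\Theta\times V$.
\end{Lem}

\begin{Proof}
Since $d$ is odd, we can form the real linear forms $\lambda_j:=\sum_\nu(\pi_jv)_\nu^{1/d}\,\theta_{j\nu}$. For each $c\in\BZ$ we have
$$\pi_jv\cdot\theta_j^{[d]}\ =\ (\lambda_j-c)^d+q_{j,c}\quad\text{with }q_{j,c}\in\CP,$$
because the pure $d$-th powers cancel. Put $\chi^*(s):=\chi(s)e^{-is^d}$. Then $e^{i(\mu\cdot\theta+v\cdot\sigma)}$ is the pullback under $\iota$ of
$$e^{i(\mu\cdot\theta+v\cdot\xi'')}\prod_{j=1}^d\ \sum_{c\in\BZ}\chi^*(\lambda_j-c)\,e^{-i[q_{j,c}]}.$$
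In the $j$-th sum, only $O(\langle\pi_jv\rangle^{1/d})$ terms have support meeting that of $T$. Expanding the product thus leaves $O(w(v))$ terms. By Proposition \ref{Mult} (b), the value of $T$ on each of them is at most $C_{\chi^*}^d\|T\|$ in absolute value.
\end{Proof}

\begin{Prop}\label{Syn}
If $P\not\preceq Q$, then $Z(f)$ is a set of synthesis.
\end{Prop}

\begin{Proof}
Let $T=\iota_*T_0$ be a pseudomeasure with compact support in $Z(f)$, so that $T_0$ is supported in $\Theta\times E$. Let $\varphi\in L^1(\BR^k)$ with $\hat\varphi|Z(f)=0$. We first show that
\begin{equation}\label{Tensor}
\iint\varphi(\zeta,v)\,\hat T_0(\mu,v)\,\Omega_\mu(\zeta,v)\,d\zeta\,dv\ =\ 0
\end{equation}
for every $\mu$ and every choice of $\rho$. Put $\varphi_1(v):=\int\varphi(\zeta,v)\Omega_\mu(\zeta,v)\,d\zeta$. By (\ref{Decay}) we have $w\varphi_1\in L^1(V)$. For all $\sigma\in E$ we have
$$\hat\varphi_1(\sigma)\ =\ \int\rho(\theta)\,e^{-i\mu\cdot\theta}\,\hat\varphi(\iota(\theta,\sigma))\,d\theta\ =\ 0.$$
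Hence the images of the measure $\varphi_1\,dv$ under the projections $v\mapsto x$ and $v\mapsto y$ vanish. In other words, $\varphi_1$ annihilates all bounded continuous functions of $x$ alone or of $y$ alone.

The function $\hat T_0(\mu,\cdot)$ is the Fourier transform of a distribution with compact support in $E$. By Lemma \ref{Growth} and Proposition \ref{Shape} it has the form $F_1(x)-F_2(y)$. The two terms need not be $O(w)$ separately, so we truncate them. Let $c_R$ be the nearest point projection of $\BC$ onto the closed disc of radius $R$ around $0$. It does not increase distances, and so
$$|c_R(F_1(x))-c_R(F_2(y))|\ \le\ |F_1(x)-F_2(y)|\ \le\ Cw(v).$$
The integral of $\varphi_1$ against $c_R(F_1(x))-c_R(F_2(y))$ is zero. Dominated convergence for $R\to\infty$ now gives (\ref{Tensor}).

For $\tau\in\Theta$ let $u_\tau(\zeta,v)$ be the value of $T_0$ on the function $(\theta,\sigma)\mapsto e^{i(\zeta,v)\cdot\iota(\theta+\tau,\sigma)}$. It is continuous in $(\tau,\zeta,v)$, and $u_0=\hat T$. The coordinates of $\gamma(\theta+\tau)$ and of $\psi(\theta+\tau)-\psi(\theta)$ lie in $\CP$. Thus $\iota(\theta+\tau,\sigma)$ is an affine function of $\iota(\theta,\sigma)$, and hence $|u_\tau|\le\|T\|$. It follows that $\Lambda(\tau):=\int\varphi\,u_\tau$ is continuous.

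Take any $\omega\in C_c^\infty(\Theta)$ and write $\omega(\tau)=\int\omega^*(\mu)e^{-i\mu\cdot\tau}d\mu$ with a Schwartz function $\omega^*$. Choose $\rho$ such that $\rho(\theta+\tau)=1$ whenever $\omega(\tau)\ne0$ and $(\theta,\sigma)$ is near the support of $T_0$. Inserting this factor and using $\theta+\tau$ as the variable of integration, we obtain
$$\int\omega(\tau)\,u_\tau(\zeta,v)\,d\tau\ =\ \int\omega^*(\mu)\,\hat T_0(\mu,v)\,\Omega_\mu(\zeta,v)\,d\mu.$$
The product $\hat T_0\,\Omega_\mu$ is uniformly bounded by Lemma \ref{Growth} and (\ref{Decay}). Fubini's theorem and (\ref{Tensor}) therefore show that $\int\omega\Lambda=0$. As $\omega$ is arbitrary, $\Lambda$ vanishes identically. The equation $\Lambda(0)=0$ is (\ref{SynDef}).
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From differential equations to polynomial ideals}\label{Ideals}

This section is independent of the preceding three. Let $f=\sum f_\alpha\xi^\alpha$ and $g=\sum g_\alpha\xi^\alpha$ be arbitrary real polynomials in $k$ variables of degree $<N'$. We translate the condition
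\begin{equation}\label{Implies}
\text{every $u\in L^\infty(\BR^k)$ with $f(D)u=0$ satisfies $g(D)u=0$}
\end{equation}
into a statement on the closure of an ideal, in three steps.

The Laurent polynomial ring $\BC[\BZ^q]$ with monomials $U^\mu$ acts on functions on $\BZ^q$ by $(U^\mu p)(x)=p(x+\mu)$. We write $\Delta_s$ for the forward difference in a coordinate $s$. In this section a \emph{weight} is a non-empty finite product of functions $\langle\ell\rangle$, where the $\ell$ are linear forms with integer coefficients. A \emph{weighted system} consists of finitely many unknown functions $p_\kappa$ on $\BZ^q$, a weight $w_\kappa$ for each of them, and finitely many equations $\sum_\kappa a_\kappa p_\kappa=0$ with $a_\kappa\in\BC[\BZ^q]$. A \emph{solution} must satisfy the equations and the bounds $p_\kappa=O(w_\kappa)$.

Consider the following weighted system on $\BZ^{k+2}$, with coordinates $m_1,\ldots,m_k,r,s$. One should think of $1/r$ as a mesh size. The unknowns and their weights are
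$$\begin{array}{c|ccccc}
\text{unknown}&p_\alpha&b_{\alpha j}&b'_{\alpha j}&\lambda&\varepsilon\\ \hline
\text{weight}&\langle r\rangle&\langle s\rangle&\langle s-r\rangle&\langle r\rangle&\prod_j\langle m_j\rangle
\end{array}$$
where $|\alpha|\le N'$ for $p_\alpha$, and $|\alpha|<N'$ and $1\le j\le k$ for $b_{\alpha j}$ and $b'_{\alpha j}$. The equations are
\begin{equation}\label{WS}
\begin{gathered}
\Delta_sp_\alpha=0,\qquad\Delta_sb_{\alpha j}=-i\Delta_{m_j}p_\alpha,\qquad b_{\alpha j}-b'_{\alpha j}=p_{\alpha+e_j},\\
\Delta_{m_j}\lambda=\Delta_s\lambda=\Delta_r^2\lambda=0,\qquad\textstyle\sum f_\alpha p_\alpha=0,\qquad\sum g_\alpha p_\alpha=\lambda+\varepsilon.
\end{gathered}
\end{equation}

\begin{Lem}\label{Step1}
Condition (\ref{Implies}) holds if and only if every solution of (\ref{WS}) satisfies $\Delta_r\lambda=0$.
\end{Lem}

\begin{Proof}
Suppose that $u$ violates (\ref{Implies}). After convolving with a test function, translating, and multiplying by a constant, we may assume that all derivatives of $u$ are bounded and that $(g(D)u)(0)=1$. Set $p_\alpha:=r\cdot(D^\alpha u)(m/r)$ for $r\ne0$, and $p_\alpha:=0$ for $r=0$. Then $\Delta_{m_j}p_\alpha$ is bounded, and Taylor's formula gives
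\begin{equation}\label{Approx}
p_{\alpha+e_j}\ =\ -ir\,\Delta_{m_j}p_\alpha+O(1).
\end{equation}
Put $b_{\alpha j}:=-is\,\Delta_{m_j}p_\alpha$ and $\lambda:=r$, and define $b'_{\alpha j}$ and $\varepsilon$ by (\ref{WS}). Then $b'_{\alpha j}=O(\langle s-r\rangle)$ by (\ref{Approx}), and $\varepsilon=O(|m|)$ by the mean value theorem. This is a solution with $\Delta_r\lambda=1$.

Conversely, consider a solution with $\lambda=cr+c'$ and $c\ne0$. The function $b_{\alpha j}$ is affine in $s$ with slope $-i\Delta_{m_j}p_\alpha$. Its value at $s=0$ is $O(1)$, and its value at $s=r$ is $p_{\alpha+e_j}+O(1)$. Thus (\ref{Approx}) holds again for $|\alpha|<N'$. In particular $\Delta_{m_j}p_\alpha$ is bounded for these $\alpha$ and $r\ge1$. Since $\varepsilon$ is bounded on $m=0$, we deduce that
\begin{equation}\label{Signal}
\textstyle\sum g_\alpha p_\alpha(m,r)\ =\ cr+O(\langle m\rangle)\quad\text{for }r\ge1.
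\end{equation}
The functions $x\mapsto p_\alpha(\lfloor rx\rfloor,r)/r$ on $\BR^k$ are uniformly bounded. Along some sequence $r\to\infty$ they converge weak$^*$ to functions $u_\alpha\in L^\infty(\BR^k)$. Dividing (\ref{Approx}) by $r$ turns its main term into a difference quotient with step $1/r$. In the limit we get $u_{\alpha+e_j}=-i\partial_ju_\alpha$ as distributions. Hence $u_\alpha=D^\alpha u_0$ and $f(D)u_0=0$. Finally (\ref{Signal}) gives $|(g(D)u_0)(x)-c|\le C|x|$ almost everywhere, so $g(D)u_0\ne0$.
\end{Proof}

The second step merges all unknowns into one. Consider any weighted system on $\BZ^q$, and write $w_\kappa=\prod_{j\in J_\kappa}\langle\ell_j\rangle$ with disjoint non-empty index sets $J_\kappa$. Let $J$ be their union, and introduce a new integer coordinate $\nu_j$ for each $j\in J$. On $\BZ^q\times\BZ^J$ define
$$\tilde w:=\prod_{j\in J}\langle\nu_j\rangle\langle\nu_j-\ell_j\rangle,\qquad\nabla_\kappa:=\prod_{j\in J\smallsetminus J_\kappa}\Delta_{\nu_j}.$$
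The \emph{merged system} has one unknown $p$ of weight $\tilde w$. Its equations are $\Delta_{\nu_j}^2p=0$ and $\Delta_{\nu_j}\nabla_\kappa p=0$ for all $j$ and $\kappa$, together with $\sum_\kappa a_\kappa\nabla_\kappa p=0$ for each equation $\sum_\kappa a_\kappa p_\kappa=0$ of the original system.

\begin{Lem}\label{Step2}
The map $p\mapsto(\nabla_\kappa p)_\kappa$ is a surjection from the solutions of the merged system to the solutions of the original system.
\end{Lem}

\begin{Proof}
An affine function on $\BZ$ which is bounded by $C\langle\nu\rangle\langle\nu-l\rangle$ for an integer $l$ has slope of absolute value $\le5C$. To see this, compare its values at $0$ and $l$ if $l\ne0$, and at $0$ and $1$ if $l=0$.

Let $p$ solve the merged system. Then $\nabla_\kappa p$ is independent of all $\nu_j$. Apply the above remark successively to the $\nu_j$ with $j\notin J_\kappa$, and set the other $\nu_j$ equal to $0$. This gives $\nabla_\kappa p=O(w_\kappa)$, so the map is well defined.

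Given a solution $(p_\kappa)$ of the original system, put $p:=\sum_\kappa p_\kappa\prod_{j\notin J_\kappa}\nu_j$. Since $\langle\ell_j\rangle\le\langle\nu_j\rangle\langle\nu_j-\ell_j\rangle$, we have $p=O(\tilde w)$. For $\kappa'\ne\kappa$ the operator $\nabla_\kappa$ contains a factor $\Delta_{\nu_j}$ with $j\in J_{\kappa'}$, which annihilates the term with index $\kappa'$. Hence $\nabla_\kappa p=p_\kappa$, and $p$ solves the merged system.
\end{Proof}

Any weight $\tilde w$ on $\BZ^q$ is submultiplicative, and defines an algebra norm $\|\sum a_\mu U^\mu\|_{\tilde w}:=\sum|a_\mu|\tilde w(\mu)$ on $\BC[\BZ^q]$. The continuous linear functionals are the maps $a\mapsto(ap)(0)$ with $p=O(\tilde w)$. For an ideal $I$ and an element $h$, the Hahn--Banach theorem therefore gives
\begin{equation}\label{HB}
h\text{ lies in the $\|\ \|_{\tilde w}$-closure of }I\iff\text{every $p=O(\tilde w)$ with $Ip=0$ satisfies $hp=0$.}
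\end{equation}

The third step removes the weight. Listing each linear form twice, write $\tilde w=\prod_{j=1}^{q'}\langle\ell_j\rangle^{1/2}$. Let $A$ be the Banach algebra of absolutely convergent Fourier series on the torus with coordinates $Y_1,\ldots,Y_q,Z_1,\ldots,Z_{q'}$. Put $B(Z):=(2Z-1)/(2-Z)$. The numerator and the denominator of each $B(Z_j)$ are units in $A$, by the geometric series. We obtain an algebra homomorphism
$$\Phi\colon\BC[\BZ^q]\to A,\quad U^\mu\mapsto Y^\mu\prod_{j=1}^{q'}B(Z_j)^{\ell_j(\mu)}.$$

\begin{Lem}\label{Step3}
An element $h\in\BC[\BZ^q]$ lies in the $\|\ \|_{\tilde w}$-closure of an ideal $I$ if and only if $\Phi(h)$ lies in the closure of the ideal $\Phi(I)A$.
\end{Lem}

\begin{Proof}
We have $B(e^{it})=e^{i\phi(t)}$ with $\phi'(t)=3/(5-4\cos t)$. By Parseval's identity, the Fourier coefficients $c_\nu$ of $B^l$ for $l\in\BZ$ satisfy $\sum_\nu(\langle l\rangle^2+\nu^2)|c_\nu|^2\le C\langle l\rangle^2$. The Cauchy--Schwarz inequality then gives $\sum_\nu|c_\nu|\le C\langle l\rangle^{1/2}$. Thus $\Phi$ is continuous, which proves the ``only if'' part.

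Choose a smooth function $\rho$ with integral $1$ and compact support in $]0,\pi[$, where $\phi''\ne0$. Van der Corput's second derivative estimate (Stein \cite[Ch.\;VIII, \S1.2]{Stein}) gives
$$\Bigl|\int\rho(t)\,e^{i(\nu t-l\phi(t))}\,dt\Bigr|\ \le\ C\langle l\rangle^{-1/2}\quad\text{for all }\nu,l\in\BZ.$$
Hence the formula
$$\Psi(Y^\mu Z^\nu)\ :=\ U^\mu\prod_{j=1}^{q'}\int\rho(t)\,e^{i(\nu_jt-\ell_j(\mu)\phi(t))}\,dt$$
defines a continuous linear map from $A$ to the $\|\ \|_{\tilde w}$-completion of $\BC[\BZ^q]$. By construction $\Psi(1)=1$, and $\Psi(\Phi(a)a')=a\Psi(a')$ for all $a\in\BC[\BZ^q]$ and $a'\in A$. So $\Psi$ maps $\Phi(h)$ to $h$, and it maps $\Phi(I)A$ into the closure of $I$. This proves the ``if'' part.
\end{Proof}

\begin{Thm}\label{Transfer}
For fixed $k$ and $N'$ there are polynomials $h,f_1,\ldots,f_r\in\BR[X_1,\ldots,X_n]$, whose coefficients are fixed integer affine functions of the $f_\alpha$ and $g_\alpha$, such that (\ref{Implies}) is equivalent to $h\in\overline{(f_1,\ldots,f_r)}$.
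\end{Thm}

\begin{Proof}
Combining Lemmas \ref{Step1} and \ref{Step2} with (\ref{HB}) and Lemma \ref{Step3}, we find that (\ref{Implies}) holds if and only if a certain element $h\in A$ lies in the closed ideal generated by certain elements $f_j\in A$. Multiply these elements by a large fixed power of the unit $\prod_lY_l\cdot\prod_jZ_j(2Z_j-1)(2-Z_j)$. They then become polynomials, whose variables we rename $X_1,\ldots,X_{n'}$. Here $h$ has integer coefficients. We also have $f_j=f_j'+if_j''$, where the coefficients of $f_j'$ and $f_j''$ are integer affine functions of the $f_\alpha$ and $g_\alpha$.

Let $L\subset A$ be the ring of Laurent polynomials and $I\subset L$ the ideal generated by the $f_j$. As $L$ is dense, our condition says that $h$ lies in the closure of $I$. Equivalently, $h$ lies in the closure of the ideal $I^c$ obtained by conjugating all coefficients.

Adjoin two variables $X_0$ and $X_*$, and consider the homomorphism
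$$\BC[X_0,\ldots,X_{n'},X_*]\ \to\ L\times L$$
which in both components fixes $X_1,\ldots,X_{n'}$ and sends $X_0$ to $(X_1\cdots X_{n'})^{-1}$, and which sends $X_*$ to $(i,-i)$. It is continuous. It has a continuous linear section, because every Laurent monomial is the image of a monomial in $X_0,\ldots,X_{n'}$. Taking inverse images of ideals therefore commutes with taking closures. The inverse image of $I\times I^c$ is generated by
$$X_0X_1\cdots X_{n'}-1,\qquad X_*^2+1,\qquad f_j'+X_*f_j'',$$
and $h$ maps to $(h,h)$. These polynomials have the required properties.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main theorems}\label{Proofs}

\noindent{\bf Proof of Theorem \ref{Main}.}
Take $f$ and $g$ from (\ref{fgDef}). Their coefficients are polynomials over $\BQ$ in those of $P$ and $Q$, and we clear denominators. Then (a) implies (b) by Proposition \ref{Syn}, and (b) implies (c) by Proposition \ref{SynPDE}, and (c) implies (a) by Proposition \ref{NonSyn}. Theorem \ref{Transfer} supplies $h,f_1,\ldots,f_r$ for which (c) is equivalent to (d). \hfill$\square$

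\medskip
We now use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}: for every recursively enumerable set $\Lambda\subset\BZ^l$ there is an integer polynomial $H(x,z)$ such that $x\in\Lambda$ if and only if $H(x,z)=0$ has an integer solution $z$. Applying it to a universal recursively enumerable set shows that the degree of $H$ and the number of its variables can be bounded in terms of $l$.

\begin{Lem}\label{Dioph}
For every $G_\delta$-set $G\subset\BR^m$ there are polynomials $P,Q\in\BR[a_1,\ldots,a_m,y_1,\ldots,y_K]$, with $K$ and the degrees bounded in terms of $m$, such that
$$G\ =\ \{a\in\BR^m\mid P_a\not\preceq Q_a\}.$$
If $G$ is effective, they can be chosen with integer coefficients.
\end{Lem}

\begin{Proof}
Suppose first that $\CW$ in (\ref{Gdelta}) is recursively enumerable. Let $\Lambda$ be the set of all $(t,q,p)\in\BZ^{\ge1}\times\BZ^{\ge1}\times\BZ^m$ with the following property: for each $1\le t'\le t$, the closed ball of radius $1/q$ around $p/q$ lies in a box $B$ with $(t',B)\in\CW$. This set is recursively enumerable. Choose $H(t,q,p,z)$ as above, let $y:=(t,q,p,z)$, and put
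$$P:=t^2,\qquad Q:=1+t^2\bigl(H^2+|qa-p|^2\bigr).$$
Then $P_a\not\preceq Q_a$ if and only if $t^{-2}+H^2+|qa-p|^2$ takes arbitrarily small values at integer points with $t\ne0$.

If it does, there are $(t,q,p)\in\Lambda$ with $|qa-p|<1$ and $t$ arbitrarily large, and hence $a\in G$. Conversely, let $a\in G$ and $t\ge1$. For each $t'\le t$ choose a box containing $a$ with $(t',B)\in\CW$. By Dirichlet's approximation theorem there are arbitrarily large $q$ with $|qa-p|<1/t$ for some $p\in\BZ^m$. For large $q$ the ball of radius $1/q$ around $p/q$ lies in all the chosen boxes, so that $(t,q,p)\in\Lambda$. For a suitable $z$ the expression above is then $\le2t^{-2}$. This settles the effective case.

For the general case, list all pairs of a positive integer and a rational box computably as $(t_j,B_j)$ for $j\ge1$. Let $O_j$ be the open set of all $\omega\in\BR$ for which the fractional part of $3^{j-1}\omega$ lies in $]\frac14,\frac34[$. Then
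$$\tilde G\ :=\ \bigcap_{t\ge1}\ \bigcup_{j:\,t_j=t}B_j\times O_j$$
is an effective $G_\delta$-set in $\BR^{m+1}$. Given any $\CW$, let $\omega$ be the sum of $3^{-j}$ over all $j$ with $(t_j,B_j)\in\CW$. The fractional part of $3^{j-1}\omega$ lies in $[\frac13,\frac12]$ if $(t_j,B_j)\in\CW$, and in $[0,\frac16]$ otherwise. Thus $G=\{a\mid(a,\omega)\in\tilde G\}$. Now apply the effective case to $\tilde G$, and substitute $\omega$ for the last parameter.
\end{Proof}

\noindent{\bf Proof of Theorem \ref{ThmB}.}
The ``if'' parts and the bound on $n$ follow from Lemma \ref{Dioph} and Theorem \ref{Main}. Conversely, $h_a$ lies in the closure of the ideal if and only if
\begin{equation}\label{ForallExists}
\textstyle\forall t\ge1\ \ \exists\,h_1,\ldots,h_r\in\BQ(i)[\UX]\colon\quad\bigl\|h_a-\sum_jh_jf_{j,a}\bigr\|<1/t.
\end{equation}
Each of these inequalities defines an open semialgebraic set of parameters, so the locus is a $G_\delta$-set. If $h$ and the $f_j$ have integer coefficients, Tarski's theorem lets us list the rational boxes contained in these open sets. The locus is then effective. \hfill$\square$

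\medskip
\noindent{\bf Proof of Theorems \ref{ThmA} and \ref{ThmC}.}
Any $\Pi^0_2$-subset of $\BN$ is an intersection of uniformly recursively enumerable sets $S_t$. It is therefore the set of natural numbers in the effective $G_\delta$-set
$$\bigcap_{t\ge1}\ \bigcup_{s\in S_t}\ \bigl]s-\tfrac12,s+\tfrac12\bigr[\ \subset\ \BR.$$
Apply Lemma \ref{Dioph} and Theorem \ref{Main} to the $G_\delta$-set obtained from a $\Pi^0_2$-complete set. Specializing the parameter to natural numbers reduces that set to each of the three problems, in a fixed number of variables. So they are all $\Pi^0_2$-hard.

The problem in Theorem \ref{ThmA} is of class $\Pi^0_2$ by (\ref{ForallExists}). Adjoining further variables does not affect membership in the closure, because setting them equal to $0$ is a continuous retraction. This proves Theorem \ref{ThmA} for all large $n$. The last assertion of Theorem \ref{ThmC} follows directly from Lemma \ref{Dioph} and Theorem \ref{Main}. \hfill$\square$

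%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{Examples}

\begin{Ex}\label{ExLiouville}\rm
The Liouville numbers form an effective $G_\delta$-set in $\BR$. By Theorem \ref{ThmB} there is a family over $\BZ$ with one parameter in which $h_a\in\overline{I_a}$ if and only if $a$ is a Liouville number. This set and its complement are both uncountable and have empty interior. A countable union of semialgebraic subsets of $\BR$ is either countable or contains an interval. The locus is therefore neither a countable union nor a countable intersection of semialgebraic sets.

By contrast, for each $r$ the condition that $h_a$ lie in the intersection over all $z\in\BB^n$ in (\ref{PinkFormula}) is semialgebraic, by Tarski's theorem. So that formula cannot hold in general, and it cannot be repaired by adding or substituting countably many semialgebraic conditions.
\end{Ex}

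\begin{Ex}\rm
Arithmetic already appears for small $K$ and $N$, without any appeal to Hilbert's tenth problem. Take $P=y_1$ and $Q=y_1^2(ay_1-y_2)$. Then $P\preceq Q$ if and only if $a$ is badly approximable. The associated real algebraic set is thus a set of synthesis for all rational $a$ and for almost all real $a$, but for no quadratic irrational. For $a=\sqrt[3]2$ it is one if and only if the continued fraction of $\sqrt[3]2$ has unbounded partial quotients.
\end{Ex}

\begin{Ex}\rm
Take $P=y_1$ and $Q=y_1^2(a_1y_1-y_2)(a_2y_1-y_3)$. Then $P\not\preceq Q$ if and only if
$$\inf_{q\ge1}\ q\cdot\dist(qa_1,\BZ)\cdot\dist(qa_2,\BZ)\ =\ 0.$$
Littlewood's conjecture is therefore equivalent to spectral synthesis for all members of one explicit family of real algebraic sets with two parameters.
\end{Ex}

\begin{Rem}\rm
The set $Z(f)$ from (\ref{fgDef}) is the union of the two smooth varieties $\iota(\Theta\times E_1)$ and $\iota(\Theta\times E_2)$, each isomorphic to an affine space. The first paragraph of the proof of Proposition \ref{Shape} and the proof of Proposition \ref{Syn} show that each of them is a set of synthesis, for all $P$ and $Q$. The undecidability thus lies entirely in whether the union of these two sets of synthesis is again one, which fails exactly when $P\preceq Q$. For background on such unions see Ludwig--Turowska \cite{LT}.
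\end{Rem}

\end{document}
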